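\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{proprs}[thm]{Properties}
\newtheorem{constr}[thm]{Construction}
\newtheorem*{exmple*}{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{claim}{\textbf{Claim}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cone}{Cone}

\title{Massey Products in Cohomology of Unitary Shimura Varieties of Higher Rank}
\author{Claude}
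\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a Hermitian space of signature $(p,q)$ over an imaginary quadratic field, with $q\ge2$, and let $X$ be the locally symmetric variety attached to a sufficiently small arithmetic subgroup of $SU(V)$. It is shown that $X$ is not formal if $p\ge q+4$, or if $q=2$ and $p\ge4$. Irreducible lattices of any real rank $\ge2$ therefore need not be formal. Moreover, essential higher Massey products of arbitrarily large length occur on these varieties. The products are computed at a cusp. The main point is to show that they are defined on all of $X$, and this follows from a comparison of weights.
\end{abstract}

\section*{Introduction}

A compact K\"ahler manifold is \emph{formal}: its de Rham algebra is linked to its cohomology ring by a chain of quasi-isomorphisms \cite{DGMS}. So none of its Massey products is \emph{essential}, that is, each one that is defined contains zero. For open varieties this fails already in dimension two.

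\begin{exmple*}
Remove the zero section from a line bundle of non-zero degree on an elliptic curve. The resulting surface retracts onto a Heisenberg manifold, whose invariant forms are generated by $1$-forms $x,y,\zeta$ with $d\zeta=xy$. The product $\langle x,y,x\rangle$ is essential and is represented by $\pm2\zeta x$. This class has degree $2$ but weight $3$.
\end{exmple*}

The jump in weight reflects Morgan's description \cite{Mor} of the rational homotopy type of a smooth variety. When the weight is proportional to the degree the variety is still formal; see Dupont \cite{Dup} and Cirici--Horel \cite{CH}.

Consider now a locally symmetric variety $X=\Gamma\backslash\cD$, with $\Gamma$ a torsion-free arithmetic group. Since $X$ is a $K(\Gamma,1)$, its formality is a property of $\Gamma$. It holds if $X$ is compact. If $X$ is not compact, the purity criterion does not apply in general. In Borel's stable range \cite{Bo74} the cohomology is represented by invariant forms, which constitute a subalgebra with zero differential, so no obstruction can be found there. Non-formal arithmetic manifolds of real rank one are classical, the complement of the Borromean rings being one, and their products give reducible examples of any rank. The problem treated here is whether \emph{irreducible locally symmetric varieties of higher rank are formal}. We have not found it decided in the literature.

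The cusps of $X$ contain nilmanifolds, and these have many essential products. But a product at a cusp need not come from $X$. The classes involved have to extend, and their cup products have to vanish on $X$, not merely at infinity. The second obstruction lies in the image of compactly supported cohomology, which is large and mostly unknown. Our result is that both obstructions can be avoided for unitary groups.

\begin{thm*}
Let $V$ be a Hermitian space of signature $(p,q)$ over an imaginary quadratic field, with $p>q\ge2$. There is a neat congruence subgroup $\Gamma_0\subset SU(V)$ such that for every $\Gamma\subset\Gamma_0$ of finite index the variety $X=\Gamma\backslash\cD$ has the following properties.

{\rm a)} If $p\ge q+4$, or if $q=2$ and $p\ge4$, there is an essential triple product $\langle\theta_1,\alpha,\theta_2\rangle$ in $H^*(X,\C)$ in which $\theta_1,\theta_2$ are holomorphic $q$-forms. In particular $X$ is not formal over $\C$, nor over $\Q$.

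{\rm b)} More generally, if $2\le m\le q$ and $p-q\ge2\min(m,q-1)$, there is an essential product $\langle\theta_1,\dots,\theta_m;\alpha\rangle$ of length $m+1$ in which the $\theta_j$ are holomorphic $q$-forms.
\end{thm*}

Some comments are in order. The products in b) are a special form of May's matric Massey products \cite{May}; they are defined in \S~\ref{sec1}. All lengths from $3$ to $q+1$ occur once $p\ge3q-2$. The rank has to grow with the length, by Remark~\ref{bound}. The smallest case is $SU(4,2)$, where $\alpha$ has degree $8$ and weight $10$, and the product lies in $H^{11}(X)$. We do not make $\Gamma_0$ explicit. The method needs a large enough anisotropic kernel, so it says nothing about the remaining signatures or about Siegel modular varieties.

In the proof we take a product in the Lie algebra cohomology of a unipotent radical and multiply it by a cuspidal class of the Levi factor $SL_q$. This has two effects. The product acquires compact support in one face of the Borel--Serre boundary. Also, its degree goes up while its weight does not, so that a Poincar\'e dual class, of degree $k$ say, has weight at least $k+2$. Compactly supported cohomology has no such weights in degrees $k$ and $k+1$, and both obstructions disappear. This is where $q\ge2$ is used.

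We add a few words on the ingredients. The use of weights to decide which boundary classes extend goes back at least to Oda--Schwermer \cite{OS} and Harris--Zucker \cite{HZ}, and the weights at a cusp were determined by Looijenga--Rapoport \cite{LR}. The holomorphic forms are theta series of the kind constructed by Anderson \cite{And}. Producing cuspidal classes by automorphic induction is an idea we take from Clozel \cite{Cl87}.

The necessary background is collected in \S~\ref{sec1} and \S~\ref{sec2}. The automorphic input and the precise statement are in \S~\ref{sec3}. The weight argument, which applies to any smooth quasi-projective variety, is in \S~\ref{sec4}, and the proof is completed in \S~\ref{sec5}.

\section{Massey products}\label{sec1}

Coefficients are complex throughout. We write $\cA(X)$ for the de Rham algebra of a manifold $X$, and $\cA_c(X)$ for the forms with compact support.

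Let $A$ be a commutative differential graded algebra and let $\theta_1,\dots,\theta_m$, $m\ge2$, be cocycles of degree $q$. Let $\Lambda$ be the graded commutative algebra on generators $t_1,\dots,t_m$ of degree $1-q$, with relations $t_j^2=0$. Put
\[
t_J=\prod_{j\in J}t_j,\qquad t=t_1\cdots t_m,\qquad \bar\Lambda=\Lambda/(t),\qquad \tau=\sum_jt_j\theta_j .
\]
The element $\tau$ is closed of degree one. So for any dg $A$-module $M$ the operator $d_\tau=d+\tau$ is a differential on $\Lambda\otimes M$ and on $\bar\Lambda\otimes M$.

\begin{dfn}
A \emph{defining system} for $\alpha\in H^k(M)$ is an element $\mathbf a\in\Lambda\otimes M$ of degree $k$ whose constant term represents $\alpha$ and which satisfies $d_\tau\mathbf a=tc$ for some $c\in M$. Then $c$ is a cocycle. The set of all classes $[c]$ so obtained is
\[
\langle\theta_1,\dots,\theta_m;\alpha\rangle=\langle\theta;\alpha\rangle\subset H^{k+1+m(q-1)}(M).
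\]
This product is \emph{defined} if it is not empty, and \emph{essential} if it is defined and does not contain $0$.
\end{dfn}

Thus the product is defined if and only if $\alpha$ is the constant term of a class in $H^k(\bar\Lambda\otimes M)$. It contains $0$ if and only if $\alpha$ is the constant term of a class in $H^k(\Lambda\otimes M)$.

\begin{proprs}\label{props}
A) For $m=2$ the coefficients of a defining system satisfy $da_j=\pm\theta_ja$, and $c=\pm\theta_1a_2\pm\theta_2a_1$ modulo coboundaries. One recovers, up to sign, the usual triple product $\langle\theta_1,\alpha,\theta_2\rangle$.

B) The product depends only on the classes of the $\theta_j$. Other representatives give $\tau'=\tau+d\epsilon$, with $\epsilon$ of degree $0$ and linear in the $t_j$, and $d_{\tau'}e^{-\epsilon}=e^{-\epsilon}d_\tau$. Multiplication by $e^{-\epsilon}$ changes neither constant terms nor multiples of $t$.

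C) Morphisms of algebras or of modules carry defining systems to defining systems. Quasi-isomorphisms induce isomorphisms on $H(\Lambda\otimes M)$ and $H(\bar\Lambda\otimes M)$, as one sees by filtering by the degree in the $t_j$. Hence being defined and being essential are invariant under quasi-isomorphism.

D) A formal algebra has no essential products. By B) and C) we may assume $d=0$. If $\langle\theta;\alpha\rangle$ is defined, then $\theta_j\alpha=0$ for all $j$, and $\alpha$ itself is a $d_\tau$-cocycle.

E) An essential product on a manifold $X$ stays essential on any finite cover $X'$. Indeed, the normalized trace splits the inclusion $\cA(X)\to\cA(X')$ of dg $\cA(X)$-modules.
\end{proprs}

Essential products will be detected by duality.

\begin{lemma}\label{detect}
Let $E$ be an oriented manifold and let $\theta_j\in\cA^q(E)$ be closed. Suppose that $\omega\in H^*_c(E)$ belongs to some product $\langle\theta;\omega_0\rangle$ formed in $\cA_c(E)$. If $\beta\in H^*(E)$ and $0\in\langle\theta;\beta\rangle$, then $\int_E\beta\,\omega=0$.
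\end{lemma}

\begin{proof}
Choose $\mathbf a$ with compact support and $d_\tau\mathbf a=tc$, where $[c]=\omega$. Take a $d_\tau$-cocycle whose constant term $b$ represents $\beta$, and substitute $-t_j$ for $t_j$. The result $\mathbf b$ satisfies $d\mathbf b=\tau\mathbf b$. Hence $d(\mathbf b\mathbf a)=\pm t\,bc$, and Stokes' theorem applies.
\end{proof}

\section{Unitary Shimura varieties near a cusp}\label{sec2}

Let $\bK\subset\C$ be an imaginary quadratic field and let $V$ be a Hermitian space over $\bK$ of signature $(p,q)$, with $p>q\ge2$. Put
\[
G=SU(V),\qquad r=p-q,\qquad n=pq .
\]
The symmetric domain $\cD$ of negative $q$-planes in $V_\R$ has complex dimension $n$.

By Meyer's theorem an indefinite Hermitian space of dimension $\ge3$ is isotropic. Hence $V=I\oplus V_0\oplus I'$, where $I,I'$ are dual totally isotropic subspaces of dimension $q$ and their orthogonal complement $V_0$ is positive definite of dimension $r$. Let $P\subset G$ be the stabilizer of $I$ and let $N$ be the group of real points of its unipotent radical.

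Fix a lattice in $V$ which is a sum of $\mathcal O_\bK$-lattices in $I$, $V_0$ and $I'$. In this section $\Gamma$ is a neat principal congruence subgroup for this lattice. Then $X=\Gamma\backslash\cD$ is a smooth quasi-projective variety. One has $\Gamma_P:=\Gamma\cap P=(\Gamma\cap N)\rtimes\Delta$, with $\Delta$ a congruence subgroup of $SL(I)\cong SL_q(\bK)$. Here neatness is used: the action of an element of $\Gamma_P$ on $I^\perp/I$ and its determinant on $I$ have finite order, so they are trivial.

\begin{constr}
In suitable bases $\cD$ is the Siegel domain
\[
\bigl\{(z,u)\in M_{q\times q}(\C)\times M_{r\times q}(\C)\ :\ h:=(z-z^*)/\sqrt{-1}-u^*u>0\bigr\}.
\]
The group $N$ acts by
\[
(z,u)\mapsto\bigl(z+c+\sqrt{-1}\,(b^*u+\tfrac12b^*b),\ u+b\bigr),\qquad c=c^*,
\]
and is simply transitive on the fibres of $h$. An element $g\in GL(I_\R)=GL_q(\C)$ acts by $(z,u)\mapsto(gzg^*,ug^*)$. For $1\le a,b\le q$ and $1\le i\le r$ the forms
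\[
x_{ai}=du_{ia},\qquad y_{bi}=d\bar u_{ib},\qquad \zeta_{ab}=-(\sqrt{-1}\,dz+u^*du)_{ba}
\]
are $N$-invariant, and
\begin{equation}\label{eq:d}
dx_{ai}=dy_{bi}=0,\qquad d\zeta_{ab}=\sum_{i=1}^rx_{ai}y_{bi}.
\end{equation}
The exterior algebra $C$ which they generate is the cochain algebra of $\mathrm{Lie}(N)$. We give $x_{ai}$ and $y_{bi}$ \emph{weight} $1$, and $\zeta_{ab}$ weight $2$. This splits $C$ into subcomplexes $C_w$. The top degree part $C^{\rm top}$ has weight $2qr+2q^2=2n$.

Finally put
\[
E=\Gamma_P\backslash\{(z,u)\in\cD:\det h=1\},\qquad Y=\Delta\backslash\{h>0:\det h=1\}.
\]
Then $E\to Y$ is a bundle of compact nilmanifolds over a locally symmetric space of $SL_q(\C)$, and $\dim_\R E=2n-1$. The $N$-invariant forms on $E$ constitute the subalgebra $\cA(Y,C)$ of forms on $Y$ with values in the local system $C$.
\end{constr}

\begin{proprs}\label{face}
A) The inclusion $\cA(Y,C)\subset\cA(E)$ is a quasi-isomorphism, by Nomizu's theorem \cite{Nom} applied to the fibres. Averaging over $(\Gamma\cap N)\backslash N$ is a left inverse, so a closed form is cohomologous to its average.

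B) The variety $X$ is the interior of a compact manifold with corners \cite{BS}. After smoothing the corners, its boundary $\partial X$ is a closed oriented manifold. The face belonging to the maximal parabolic $P$ is an \emph{open} subset of $\partial X$ diffeomorphic to $E$. When $\partial X$ is pushed into $X$ along a collar, the resulting map $E\to X$ is homotopic to the projection $E\subset\Gamma_P\backslash\cD\to X$.
\end{proprs}

For a mixed Hodge structure $H$ let $H=\bigoplus_wH_w$, with $H_w=\bigoplus_{a+b=w}I^{a,b}$, be Deligne's splitting of the weight filtration \cite[\S3.1]{PS}. It is preserved by all morphisms, so $H\mapsto H_w$ is an exact functor. As $X$ is smooth, one has \cite{De71}
\begin{equation}\label{eq:low}
H^k(X)_w=0\qquad\text{for }w<k .
\end{equation}
The group $P$ corresponds to a point of the Baily--Borel compactification $j:X\hookrightarrow X^*$, and $H^k(E)$ is the stalk of $R^kj_*\C$ at that point. So it carries a mixed Hodge structure for which $H^k(X)\to H^k(E)$ is a morphism.

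\begin{thm}[\cite{LR}; see also \cite{HZ,BuW}]\label{weights}
The summand $H^k(\cA(Y,C_w))$ of $H^k(E)$ is a pure Hodge substructure of weight $w$. Hence it equals $H^k(E)_w$.
\end{thm}

In the language of \cite{LR}, this summand is the eigenspace with eigenvalue $\ell^w$ of the local Hecke operator $(z,u)\mapsto(\ell^2z,\ell u)$, where $\ell>1$ is an integer.

We also need a vanishing result for $C$. Let $L=GL_q(\C)\times GL_q(\C)$ act on $C$, the first factor by the standard representation on the index $a$ and the second on the index $b$. This action commutes with $d$. The geometric action of $SL_q(\C)$ factors through $L'=SL_q(\C)\times SL_q(\C)$, and makes the two standard representations complex conjugate. For dominant weights $\lambda,\mu\in\mathbb Z^q$ let $C(\lambda,\mu)$ be the $L$-isotypic subcomplex of highest weight $(\lambda,\mu)$. It lies in $C_w$ for $w=\sum\lambda_a+\sum\mu_b$.

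\begin{lemma}\label{kostant}
If $\lambda_a-a+\mu_b-b=r-1$ for some $a,b$, then $C(\lambda,\mu)$ is acyclic.
\end{lemma}

\begin{proof}
By \eqref{eq:d}, $C$ is the cochain algebra of the nilradical of the parabolic subalgebra of $\mathfrak{gl}_{2q+r}$ with blocks $(q,r,q)$. Let $\rho=(2q+r,\dots,2,1)$. Kostant's theorem \cite{Kos} says that for every highest weight $\eta$ of the Levi factor on $H^*(C)$, the vector $\eta+\rho$ is a permutation of $\rho$. A highest weight occurring in $C(\lambda,\mu)$ has the form $(-\lambda_q,\dots,-\lambda_1,*,\dots,*,\mu_1,\dots,\mu_q)$. Then $\eta+\rho$ has the entry $q+r+a-\lambda_a$ in its first block and the entry $q+1-b+\mu_b$ in its last. By hypothesis these are equal.
\end{proof}

\section{Holomorphic forms, cusp forms and the main theorem}\label{sec3}

For $v\in\C^r$ put
\[
x_a(v)=\sum_iv_ix_{ai},\qquad \gamma_v=x_q(v)\cdots x_2(v)\,x_1(v)\in C .
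\]
These are closed $q$-forms on which $L$ acts by the determinant of the first factor. By Cauchy's formula they span the space of $SL_q$-invariants of degree $q$ in the exterior algebra on the $x_{ai}$. This space is the irreducible $SL_r$-module $\Sym^q\C^r$.

\begin{lemma}\label{theta}
Let $v\in\C^r$. If the level of $\Gamma$ is sufficiently divisible, there is a holomorphic $q$-form $\theta$ on $X$ which extends holomorphically to every smooth compactification and for which $[\theta|_E]=[\gamma_v]$.
\end{lemma}

\begin{proof}
We use theta series as in \cite{And}, and compute their constant terms as in \cite{Ral}. Regard $V$ as a symplectic space over $\Q$. The metaplectic cover splits over $G$ \cite{Kud}. This gives the Weil representation $\varpi$ of $G(\bA)$, with its $G(\Q)$-invariant theta functional $\Theta$.

Take a base point of $\cD$ with $u=0$. It determines a decomposition $V_\R=V_+\oplus V_-$ with $V_{0,\R}\subset V_+$, and the holomorphic tangent space there is $T=V_+\otimes V_-^\vee$. For a suitable sign of the additive character, the Fock model \cite{KV} of $\varpi_\infty$ is
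\[
\Sym V_+\otimes\Sym V_-^\vee\otimes\det V_-^\vee .
\]
Here $T$ acts by multiplication and $\bar T$ lowers the degree in both symmetric algebras. So $\bar T$ kills the target of the natural projection
\[
\kappa:\textstyle\bigwedge^qT\to\Sym^qV_+\otimes\det V_-^\vee .
\]
This projection is equivariant for the stabilizer of the base point. Hence for each finite adelic Schwartz function $\varphi$ the formula
\[
(g,\xi)\mapsto\Theta\bigl(\varpi(g)(\kappa(\xi)\otimes\varphi)\bigr),\qquad g\in G(\R),\quad \xi\in\textstyle\bigwedge^qT,
\]
defines a holomorphic $q$-form $\theta(\varphi)$ on $\cD$, invariant under a congruence subgroup. By Pommerening's theorem \cite{Pom}, holomorphic forms of degree $<n$ on $X$ extend to every smooth compactification. In particular $\theta(\varphi)$ is closed.

Let $\theta_N(\varphi)$ be its $N$-average. Realize $\varpi$ on Schwartz functions $f$ on $I'(\bA)$ with values in the Weil representation of $V_0$. Then $\Theta(f)=\sum_{x\in I'}\Theta_0(f(x))$, where $\Theta_0$ is the theta functional of $V_0$. The centre of the unipotent radical acts on $f(x)$ by a character which is non-trivial for $x\ne0$, and the whole radical fixes $f(0)$. So averaging replaces $\Theta(f)$ by $\Theta_0(f(0))$. An element $g\in GL_q(\C)$ with $\det g>0$ multiplies $f(0)$ by $\det g$. Therefore
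\begin{equation}\label{eq:hom}
g^*\theta_N(\varphi)=\det g\cdot\theta_N(\varphi).
\end{equation}
The coefficients of $\theta_N(\varphi)$ with respect to $dz,du$ are holomorphic and invariant under Hermitian translations of $z$. So they are entire functions of $u$ alone. Give $u$ and $du$ weight $1$, and $dz$ weight $2$. For scalar $g$, \eqref{eq:hom} says that the $q$-form $\theta_N(\varphi)$ has weight $q$. It therefore has constant coefficients and involves only $du$. For $\det g=1$, \eqref{eq:hom} then shows that it lies in the span of the $\gamma_v$.

Not all $\theta_N(\varphi)$ vanish. For $0\ne v_0\in V_{0,\R}$ the vector $v_0^q\otimes\det$ is in the image of $\kappa$. It is the product of a Gaussian on $I'_\R$ and a non-zero Schwartz vector $f_\infty$ for $V_0$. In a Schr\"odinger model for $V_0$, choose a rational point where $f_\infty$ does not vanish. The sum of $f_\infty$ over the coset of a sufficiently sparse lattice through that point is non-zero. Thus $\Theta_0(f_\infty\otimes\varphi(0))\ne0$ for some $\varphi$.

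The forms $\theta_N(\varphi)$ therefore make up a non-zero subspace of $\Sym^q\C^r$. It is stable under $SU(V_0)(\Q)$, which is Zariski dense in $SL_r(\C)$, so it is the whole space. Choose $\varphi$ with $\theta_N(\varphi)=\gamma_v$ and apply Property~\ref{face}.A.
\end{proof}

The second input is well known, but we need it in a particular degree. Put
\[
\nu=\binom q2+q-1 .
\]
Since $q\ge2$, one has $\nu\ge q$.

\begin{lemma}\label{cusp}
Let $R_1$ be an irreducible holomorphic representation of $SL_q(\C)$ and let $R=R_1\otimes\bar R_1^\vee$. If the level of $\Gamma$ is sufficiently divisible, there are closed forms $\eta\in\cA_c^\nu(Y,R)$ and $\eta'\in\cA_c^{q^2-1-\nu}(Y,R^\vee)$ with $\int_Y\eta'\wedge\eta\ne0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the highest weight of $R_1^\vee$ and put $c_a=2\lambda_a+q+1-2a$. These integers are distinct. Let $\bL$ be the compositum of $\bK$ with a totally real cyclic field of degree $q$, and let $\sigma_1,\dots,\sigma_q$ be its $\bK$-embeddings in $\C$. The character $\prod_a(\sigma_a/|\sigma_a|)^{c_a}$ is trivial on the totally positive real units, which have finite index in $\mathcal O_\bL^\times$. So it is the infinite component of a Hecke character $\chi$ of $\bL$.

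The conjugates of $\chi$ under $\mathrm{Gal}(\bL/\bK)$ are distinct. By cyclic automorphic induction \cite[Ch.~3, \S6]{AC}, \cite{Hen} there is a cuspidal representation of $GL_q$ over $\bK$ whose infinite component is the principal series unitarily induced from the characters $(z/|z|)^{c_a}$. Restricted to $SL_q(\C)$, this principal series has non-zero relative Lie algebra cohomology with coefficients in $R$ in all degrees from $\binom q2$ to $\nu$ \cite[Lemme~3.14]{Cl90}.

So for sufficiently divisible level the cuspidal cohomology of $Y$ with coefficients in $R$ is non-zero in degree $\nu$. Cuspidal cohomology injects into $H^\nu(Y,R)$ and lands in the image of $H^\nu_c(Y,R)$ \cite[\S5]{Bo81}. Choose $\eta$ with non-zero class in $H^\nu(Y,R)$. Poincar\'e duality provides $\eta'$.
\end{proof}

We can now state the main theorem in the form in which it will be proved.

\begin{thm}\label{main}
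Assume $2\le m\le q$ and $r\ge2\min(m,q-1)$. If the level of $\Gamma$ is sufficiently divisible, there are holomorphic $q$-forms $\theta_1,\dots,\theta_m$ on $X$, an integer $k$, and a class
\[
\alpha\in H^k(X)_w,\qquad w=k+2+\nu-m,
\]
such that $\langle\theta_1,\dots,\theta_m;\alpha\rangle$ is essential.
\end{thm}

The theorem of the Introduction follows. Take for $\Gamma_0$ a principal congruence subgroup which works for all admissible $m$, and pass to subgroups of finite index by Property~\ref{props}.E. This gives b). Assertion a) is the case $m=2$, combined with Properties~\ref{props}.A and~D. Formality over $\Q$ would imply formality over $\C$.

\section{Twisted mixed Hodge complexes}\label{sec4}

In this section $X$ is any smooth quasi-projective variety of dimension $n$, regarded as the interior of a compact manifold with boundary $\partial X$. Let $\bar X$ be a smooth projective compactification for which $Z=\bar X-X$ has simple normal crossings. Let $\theta_1,\dots,\theta_m$ be holomorphic $q$-forms on $\bar X$.

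Since the $\theta_j$ are not real, we use mixed Hodge complexes without real structure. Such a complex $K$ has three filtrations $W,F,\bar F$. The differential of $\Gr^W_iK$ is strict for $F$ and $\bar F$, and these make $H^k(\Gr_i^WK)$ pure of weight $k+i$. Its cohomology consists of complex mixed Hodge structures, and Deligne's splitting is available. All this reduces to the real case \cite[\S8.1]{De74} on replacing $K$ by $K\oplus\bar K$.

\begin{constr}
We need three mixed Hodge complexes which are dg modules over $\cA(\bar X)$.

1) Burgos' logarithmic complex \cite{Bur} is generated locally over the smooth forms on $\bar X$ by $\log|z_i|^2$, $dz_i/z_i$ and $d\bar z_i/\bar z_i$. Here the $z_i$ are equations of the branches of $Z$, and each generator has $W$-degree one. It is bifiltered quasi-isomorphic to $\Omega^*_{\bar X}(\log Z)$. Let $K$ be the complex of global sections of its subsheaf $W_n$. Then $K\subset\cA(X)$ is a quasi-isomorphism, and $K$ gives Deligne's mixed Hodge structure on $H^*(X)$.

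2) Let $Z^{(i)}$ be the disjoint union of the $i$-fold intersections of the components of $Z$. Let $K_c$ be the total complex of
\[
\cA(\bar X)\to\cA(Z^{(1)})\to\cA(Z^{(2)})\to\cdots,
\]
with $\cA(Z^{(i)})$ in $W$-degree $-i$. Then $\cA_c(X)\subset K_c$ is a quasi-isomorphism, and $W_0K_c=K_c$.

3) Let $K_\infty$ be the mixed cone \cite[\S3.4]{PS} of the composite $K_c\to\cA(\bar X)\to K$; compare \cite{DH}. There are quasi-isomorphisms of dg $\cA(\bar X)$-modules
\[
K_\infty\leftarrow\Cone(\cA_c(X)\to K)\to\cA(X)/\cA_c(X)\leftarrow\cA(U)\to\cA(\partial X),
\]
where $U\subset X$ is an open collar and $\partial X$ is identified with one of its slices. Under these, $K\to K_\infty$ induces restriction to $\partial X$.
\end{constr}

Give each $t_j$ the $W$-degree $-1$ and the Hodge type $(-q,0)$.

\begin{lemma}\label{mhc}
If $M$ is one of $K$, $K_c$, $K_\infty$, then $(\bar\Lambda\otimes M,d_\tau)$ is a mixed Hodge complex, and taking the constant term is a morphism to $M$. The weights of $H^k(\bar\Lambda\otimes K_c)$ are at most $k$.
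\end{lemma}

\begin{proof}
Multiplication by $\tau$ preserves $F$ and $\bar F$, and lowers $W$ by one. Therefore
\[
\Gr^W_i(\bar\Lambda\otimes M)=\bigoplus_{|J|<m}t_J\Gr^W_{i+|J|}M
\]
as bifiltered complexes. In degree $k$ the summand indexed by $J$ has cohomology $t_JH^{k+|J|(q-1)}(\Gr^W_{i+|J|}M)$. This is pure of weight
\[
-|J|q+\bigl(k+|J|(q-1)\bigr)+\bigl(i+|J|\bigr)=k+i .
\]
The constant term clearly respects the filtrations. The last assertion holds because $W_0(\bar\Lambda\otimes K_c)$ is the whole complex.
\end{proof}

\begin{prop}\label{lift}
Let $\alpha\in H^k(X)$, with components $\alpha_w\in H^k(X)_w$. If $\langle\theta;\alpha|_{\partial X}\rangle$ is defined on $\partial X$, then $\langle\theta;\alpha_w\rangle$ is defined on $X$ for every $w\ge k+2$.
\end{prop}

\begin{proof}
The complex $\bar\Lambda\otimes K_\infty$ is the mixed cone of $\bar\Lambda\otimes K_c\to\bar\Lambda\otimes K$. In degrees $k$ and $k+1$ the cohomology of $K_c$ and of $\bar\Lambda\otimes K_c$ has weights at most $k+1$. By the long exact sequences of the two cones, both horizontal maps in the commutative square
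\[
\begin{array}{ccc}
H^k(\bar\Lambda\otimes K)_w&\longrightarrow&H^k(\bar\Lambda\otimes K_\infty)_w\\
\downarrow&&\downarrow\\
H^k(X)_w&\longrightarrow&H^k(\partial X)_w
\end{array}
\]
are isomorphisms. By hypothesis and Property~\ref{props}.C, $\alpha|_{\partial X}$ comes from $H^k(\bar\Lambda\otimes K_\infty)$. Taking components of weight $w$, we see that $\alpha_w|_{\partial X}$ is in the image of the right vertical map. Hence $\alpha_w$ is in the image of the left one.
\end{proof}

\begin{rmk}\label{bound}
Weights also bound the length of an essential product. Suppose that at most $b$ components of $Z$ pass through any point. The connecting map $H^k(\bar\Lambda\otimes K)\to H^{k+1}(tK)$, which computes the product, is a morphism of mixed Hodge structures. Its target has weights at most $k+1-m+b$. By \eqref{eq:low}, a class whose product is defined has a lift to the source all of whose components have weight at least $k$. So an essential product has $m\le b+1$. For the varieties of \S~\ref{sec2} a toroidal compactification has $b\le q^2$, whatever the value of $p$.
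\end{rmk}

\section{Proof of Theorem~\ref{main}}\label{sec5}

Put $s=m-1$, so that $1\le s\le q-1$. With exponents denoting repetition, define
\[
\lambda=\begin{cases}(s,0^{s})&\text{if }s=q-1,\\ (s+1,1^{q-s-1},0^{s})&\text{if }s<q-1,\end{cases}
\qquad \mu_b=r-\lambda_1-\lambda_{q+1-b}.
\]
The hypothesis on $r$ says that $r\ge2\lambda_1$, so $\mu$ is a partition. With $e=\lambda_1+1$ we have $e\le r$ and
\begin{equation}\label{eq:shape}
\lambda_2=e-s-1,\qquad \mu_1=\dots=\mu_s=r-e+1,\qquad \mu_{s+1}\le r-e .
\end{equation}
Let $R$ be the irreducible representation of $L'$ of highest weight $(\lambda,\mu)$. Since $\mu_b+\lambda_{q+1-b}$ does not depend on $b$, its restriction to $SL_q(\C)$ has the form required in Lemma~\ref{cusp}. Consider
\[
M=\Hom_{L'}(R,C),\qquad M'=\Hom_{L'}(R^\vee,C).
\]
These are dg modules over the algebra of $L'$-invariants of $C$, which contains the $\gamma_v$.

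Write $\lambda+j$ for $(\lambda_1+j,\dots,\lambda_q+j)$, and let $M_j\subset M$ consist of the maps with image in $C(\lambda+j,\mu)$. Evaluation on a highest weight vector of $R$ identifies $M_j$ with the complex of highest weight vectors of $C(\lambda+j,\mu)$.

Multiplication followed by projection to $C^{\rm top}$ is a perfect $L$-equivariant pairing on $C$. It is compatible with $d$, because $C^{\rm top}$ contains no non-zero coboundary. Let $M'_j\subset M'$ consist of the maps with image in the isotypic component dual to $C(\lambda+j,\mu)$. Contracting $R^\vee$ with $R$ gives a perfect pairing of complexes
\[
(\ ,\ ):M'_j\otimes M_j\to C^{\rm top}.
\]
One has $\gamma_vM_j\subset M_{j+1}$ and $\gamma_vM'_j\subset M'_{j-1}$.

Finally, let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\C^r$, and put
\[
v_j=\varepsilon_e+\varepsilon_{e-j}\quad(1\le j\le s),\qquad v_m=\varepsilon_e,\qquad \gamma_j=\gamma_{v_j}.
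\]

\begin{prop}\label{key}
There are homogeneous cocycles $\phi_0\in M_0$, $\phi\in M_m$ and $\psi\in M'_m$ such that

{\rm (i)} $[\phi]\in\langle\gamma_1,\dots,\gamma_m;[\phi_0]\rangle$ in $M$;

{\rm (ii)} the weight of $\phi$ exceeds its degree by $s$;

{\rm (iii)} $(\psi,\phi)\ne0$;

{\rm (iv)} $\langle\gamma_1,\dots,\gamma_m;[\psi]\rangle$ is defined in $M'$.
\end{prop}

\begin{proof}
Start from the closed monomial
\[
c_0=\prod_{a}\prod_{i\le\lambda_a}x_{ai}\cdot\prod_b\prod_{i>r-\mu_b}y_{bi}.
\]
By \eqref{eq:shape} we can write $c_0=y_{1e}\cdots y_{se}\,Q$. The monomial $Q$ contains $x_{1i}$ for all $i<e$, and it contains $y_{bi}$ for all $b\le s$ and $i>e$. So \eqref{eq:d} gives
\[
d\zeta_{1b}\cdot Q=x_{1e}\,y_{be}\,Q\qquad(b\le s).
\]
With an auxiliary commuting variable $T$, define $g_j$ and $f_j$ by
\[
\prod_{b=1}^s(y_{be}+T\zeta_{1b})=\sum_{j=0}^sg_jT^j,\qquad f_j=(-1)^j(s-j)!\,g_jQ .
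\]
On $g_jQ$ the differential acts by replacing one $\zeta_{1b}$ by $y_{be}$, in all possible ways, and multiplying on the left by $x_{1e}$. Hence $d(g_jQ)=(s-j+1)\,x_{1e}\,g_{j-1}Q$, that is,
\begin{equation}\label{eq:rec}
f_0=s!\,c_0,\qquad df_j=-x_{1e}f_{j-1}\quad(1\le j\le s).
\end{equation}

Write $\gamma_j=\xi_j\,x_1(v_j)$ with $\xi_j=x_q(v_j)\cdots x_2(v_j)$, and put $\sigma=\sum_jt_j\xi_j$. This element is closed and of degree zero. Since $x_{1i}Q=0$ for $i<e$, the element $\tau=\sum_j t_j\gamma_j$ satisfies $\tau Q=\sigma x_{1e}Q$. By \eqref{eq:rec}, the sum $\mathbf a=\sum_{j=0}^s\sigma^jf_j$ therefore has
\[
d_\tau\mathbf a=\sigma^mx_{1e}f_s .
\]
Now $\sigma^m=m!\prod_jt_j\xi_j$, and $\prod_jx_a(v_j)=\pm\prod_{i=e-s}^ex_{ai}$. It follows that
\begin{equation}\label{eq:obs}
d_\tau\mathbf a=\pm\,m!\;t\,c,\qquad c=\zeta_{11}\cdots\zeta_{1s}\;x_{1e}\prod_{a\ge2}\ \prod_{i=e-s}^{e}x_{ai}\cdot Q .
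\end{equation}
The monomial $c$ is not zero, because $\lambda_a<e-s$ for $a\ge2$. By \eqref{eq:shape}, every $x_{ai}$ occurring in $c$ has $i\le e$ and every $y_{bi}$ has $i>e$. On the other hand, by \eqref{eq:d}, each monomial of a coboundary is divisible by some $x_{ai}y_{bi}$. So the cocycle $c$ is not exact.

Both $c_0$ and $c$ are highest weight vectors for $L$, of weights $(\lambda,\mu)$ and $(\lambda+m,\mu)$. Indeed, lowering an index $a$ or $b$ by one in any of their factors produces a factor which is already present. The coefficient of $t_J$ in $\mathbf a$ is a weight vector of weight $(\lambda+|J|,\mu)$. Project it equivariantly to $C(\lambda+|J|,\mu)$, where it becomes a highest weight vector or zero. Since $L$ acts on each $\gamma_j$ by the determinant of the first factor, these projections together commute with $d_\tau$. They fix $c_0$ and $tc$. Thus \eqref{eq:obs} yields a defining system in $M$.

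Let $\phi_0$ and $\phi$ correspond to $s!\,c_0$ and $\pm m!\,c$. Then (i) holds. So does (ii), since $c$ contains exactly $s$ factors $\zeta$. As $\phi$ is not exact, duality provides a homogeneous cocycle $\psi\in M'_m$ satisfying (iii).

It remains to prove (iv). For $1\le j\le s$ we have
\[
(\lambda_1+j)-1+\mu_j-j=r-1 .
\]
So $M_j$ is acyclic by Lemma~\ref{kostant}, and hence so is its dual $M'_j$. Let $1\le j\le s$, and suppose we have found $\mathbf b=\sum_{|J|<j}t_J\psi_J$ with $\psi_\emptyset=\psi$ and $\psi_J\in M'_{m-|J|}$, such that $d_\tau\mathbf b=\sum_{|J|=j}t_Jc_J$. For $j=1$ one takes $\mathbf b=\psi$. The $c_J$ lie in $M'_{m-j}$, and they are cocycles because $d_\tau^2=0$. As $1\le m-j\le s$, they are exact, and $\mathbf b$ can be extended by one more step. After the step $j=s$ we have a defining system.
\end{proof}

We now transfer these products to $X$. Choose the level of $\Gamma$ so divisible that Lemma~\ref{theta} applies to $v_1,\dots,v_m$ and Lemma~\ref{cusp} applies to $R$. This gives holomorphic forms $\theta_j$ with $[\theta_j|_E]=[\gamma_j]$, and closed compactly supported forms $\eta,\eta'$ on $Y$.

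Contraction with $\eta$ and with $\eta'$ defines maps
\[
M\to\cA_c(Y,C)\subset\cA_c(E),\qquad M'\to\cA_c(Y,C)\subset\cA_c(E).
\]
We write the $C$-factor on the left, so that these maps commute with $d$ and with multiplication by the $\gamma_j$. Put
\[
\omega=\phi\cdot\eta,\qquad\beta=\psi\cdot\eta' .
\]
Apply (i) and (iv), together with Properties~\ref{props}.B and~C for the $\cA(E)$-module $\cA_c(E)$. We find that
\begin{equation}\label{eq:face}
[\omega]\in\langle\theta;[\phi_0\cdot\eta]\rangle,\qquad\langle\theta;[\beta]\rangle\ne\emptyset\qquad\text{in }H^*_c(E).
\end{equation}
By Schur's lemma and (iii), the invariant map $R^\vee\otimes R\to C^{\rm top}$ given by $\psi$ and $\phi$ is a non-zero multiple of the canonical pairing. Integrating first over the fibres of $E\to Y$, we get
\begin{equation}\label{eq:pair}
\int_E\beta\,\omega=(\text{non-zero constant})\cdot\int_Y\eta'\wedge\eta\ne0 .
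\end{equation}

Let $k,w$ be the degree and weight of $\beta$, and $k',w'$ those of $\omega$. Then $k+k'=2n-1$ and $w+w'=2n$. By (ii), $w'=k'+s-\nu$. Since $\nu\ge q\ge m$, this gives
\begin{equation}\label{eq:ineq}
w'<k',\qquad w=k+2+\nu-m\ge k+2 .
\end{equation}
As $E$ is open in $\partial X$, we may extend $\beta$ by zero to a closed form on $\partial X$.

\begin{claim}
The class $[\beta]\in H^k(\partial X)$ is the restriction of a class $\tilde\alpha\in H^k(X)$.
\end{claim}

\noindent\textit{Proof of the Claim.} By Lefschetz duality the image of $H^k(X)$ in $H^k(\partial X)$ is the annihilator of the image of $H^{k'}(X)$. Let $\xi\in H^{k'}(X)$. By Theorem~\ref{weights} and \eqref{eq:low}, $\xi|_E$ is represented by a form in $\cA(Y,C)$ all of whose components have weight at least $k'$. Their products with $\beta$ have weight at least $w+k'$, which exceeds $2n$ by \eqref{eq:ineq}. So these products vanish, and $\int_{\partial X}\beta\,\xi=\int_E\beta\,\xi=0$. \qed

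\medskip
Put $\alpha=\tilde\alpha_w$. By \eqref{eq:face} there is a defining system for $[\beta]$ with compact support in $E$. Extending it by zero shows that $\langle\theta;\tilde\alpha|_{\partial X}\rangle$ is defined on $\partial X$. In view of \eqref{eq:ineq}, Proposition~\ref{lift} implies that $\langle\theta;\alpha\rangle$ is defined on $X$.

The restriction of $\tilde\alpha$ to $E$ is $[\beta]$, which lies in $H^k(E)_w$ by Theorem~\ref{weights}. Hence $\alpha|_E=[\beta]$ as well. If $\langle\theta;\alpha\rangle$ contained $0$, so would the product $\langle\theta;[\beta]\rangle$ formed in $\cA(E)$. Then \eqref{eq:face} and Lemma~\ref{detect} would give $\int_E\beta\,\omega=0$, contradicting \eqref{eq:pair}. So $\langle\theta_1,\dots,\theta_m;\alpha\rangle$ is essential, and Theorem~\ref{main} is proved. \qed

\end{document}
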